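\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eqdistr}{\stackrel{d}{=}}
\newcommand{\conv}{\mathop{\mathrm{conv}}\nolimits}
\newcommand{\SPAN}{\mathop{\mathrm{span}}\nolimits}

\title[A short proof for random affine simplexes]{A short proof of the volume identity for random affine simplexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S\subset\R^d$ be a random $k$-simplex whose vertices have a rotation invariant joint law. G\"otze, Gusakova and Zaporozhets proved that for a non-singular matrix $A$,
\[
|AS|\eqdistr\frac{|P_\xi\El|}{\kappa_k}\cdot|S|,
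\]
where $\El=A^\top\B^d$ and $\xi$ is an independent uniform $k$-dimensional subspace. We derive this from two facts only: a square matrix and its transpose change volume by the same factor, and the invariant probability measure on the Grassmannian is unique. The proof needs no Gram determinants, no formula for the projection of an ellipsoid and no auxiliary random rotation. It covers singular matrices as well.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Basic notation}\label{sec:notation}

Fix integers $1\le k\le d$. If $K$ is a compact convex set of dimension at most $k$, then $|K|$ is its $k$-dimensional volume, so that $|K|=0$ exactly when $\dim K<k$. We write $\B^n$ for the closed unit ball of $\R^n$ and put $\kappa_k:=|\B^k|$. A rotation is an element of $SO(d)$.

Let $G_{d,k}$ be the Grassmannian of $k$-dimensional linear subspaces of $\R^d$, and let $P_L$ be the orthogonal projection onto $L\in G_{d,k}$. A random subspace is called \emph{uniform} if its law is the rotation invariant probability measure $\nu_{d,k}$ on $G_{d,k}$.

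We take two textbook facts for granted; for the second, see~\cite[Section~13.2]{SW08}.
\begin{enumerate}
\item[(a)] A $k\times k$ matrix $T$ multiplies volumes in $\R^k$ by $|\det T|$, and $\det T^\top=\det T$.
\item[(b)] Every finite rotation invariant Borel measure on $G_{d,k}$ is a multiple of $\nu_{d,k}$.
\end{enumerate}

\subsection{Linear images of rotation invariant simplexes}

Let $X_0,\dots,X_k$ be random vectors in $\R^d$ such that
\begin{equation}\label{eq:inv}
(UX_0,\dots,UX_k)\eqdistr(X_0,\dots,X_k)\quad\text{for every rotation }U.
\end{equation}
They may be dependent, they need not have a density, and their convex hull may be degenerate with positive probability. Our aim is a short proof of the following result of G\"otze, Gusakova and Zaporozhets~\cite[Theorem~1.1]{GGZ}.

\begin{theorem}\label{thm:main}
Assume~\eqref{eq:inv}. Let $A$ be a $d\times d$ matrix and put $\El:=A^\top\B^d$. If $\xi\in G_{d,k}$ is uniform and independent of $(X_0,\dots,X_k)$, then
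\begin{equation}\label{eq:main}
|\conv(AX_0,\dots,AX_k)|\eqdistr\frac{|P_\xi\El|}{\kappa_k}\cdot|\conv(X_0,\dots,X_k)|.
\end{equation}
\end{theorem}

In~\cite{GGZ} the matrix $A$ is non-singular and $\El$ is given by the inequality $\bx^\top(A^\top A)^{-1}\bx\le1$. This is the same set, because
\[
\bx^\top(A^\top A)^{-1}\bx=\|(A^\top)^{-1}\bx\|^2.
\]

As in~\cite{GGZ}, the theorem rests on a deterministic identity. For simplexes and non-singular $A$ it is \cite[Proposition~1.3]{GGZ}. We prove it from scratch in Subsection~\ref{sec:prop}.

\begin{proposition}\label{prop:det}
Let $A$ be a $d\times d$ matrix and put $\El:=A^\top\B^d$. If a compact convex set $S$ lies in a translate of $L\in G_{d,k}$, then
\begin{equation}\label{eq:det}
|AS|=\frac{|P_L\El|}{\kappa_k}\cdot|S|.
\end{equation}
\end{proposition}

\subsection{Earlier proofs}

According to~\cite{GGZ}, Theorem~\ref{thm:main} was first obtained for vectors with a joint density, using the Blaschke--Petkantschin formula and characteristic functions. The final version of that paper gives a shorter proof due to Yu.~Davydov, which is the simplest earlier one that we know of. We keep its division into a deterministic and a probabilistic step, and simplify both.

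In~\cite{GGZ} the deterministic step is a computation with three parts. The volumes of the two simplexes are written as Gram determinants. A determinantal formula for $|P_L\El|$ is quoted from the literature (for formulas of this kind see~\cite{KZ14,Riv07}). Then one Gram determinant is factored with the help of the matrix of $P_L$, so as to match that formula. We drop all three parts. After an orthogonal change of $A$, the sets $AS$ and $P_L\El$ are simply $TS$ and $T^\top\B^k$ for one $k\times k$ matrix $T$. Thus the case $k<d$ reduces to the full-dimensional case, which is fact~(a).

In the probabilistic step, Davydov conditions on the simplex being non-degenerate, applies an independent Haar distributed rotation to it, and uses that the direction of the rotated simplex is uniform and independent of the original vertices. We neither condition nor rotate at random. By fact~(b), the direction of the simplex \emph{itself} is uniform and independent of its volume. With this direction in place of $\xi$, the two sides of~\eqref{eq:main} are equal pointwise, for all $A$ at once.

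The devices we use are classical, and we claim only the shortened proof. The orthogonal change of $A$ is a block form of the QR decomposition. Gusakova, Heiny and Th\"ale~\cite[Section~2.2]{GHT23} similarly rotate a subspace onto $\R^k$ to reduce a volume to a square determinant. Our use of~(b) is the familiar argument that the direction of a spherically symmetric vector is independent of its length. For Gaussian matrices, the independence of direction and volume appears in Paouris, Pivovarov and Zinn~\cite[Proposition~4.1]{PPZ14}, where it is proved with a Haar distributed rotation.

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:det}}

Put $S:=\conv(X_0,\dots,X_k)$, so that $AS=\conv(AX_0,\dots,AX_k)$. Define a random element of $G_{d,k}$ by
\[
L:=\begin{cases}\SPAN(X_1-X_0,\dots,X_k-X_0)&\text{if }|S|>0,\\ \xi&\text{if }|S|=0.\end{cases}
\]
Applying a fixed rotation $U$ to $X_0,\dots,X_k,\xi$ preserves their joint law and turns $(L,|S|)$ into $(UL,|S|)$. So for each Borel set $D\subset\R$, the measure $C\mapsto\Prob(L\in C,\,|S|\in D)$ on $G_{d,k}$ is rotation invariant. By~(b),
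\[
\Prob(L\in C,\,|S|\in D)=\nu_{d,k}(C)\,\Prob(|S|\in D),
\]
that is, $(L,|S|)\eqdistr(\xi,|S|)$. Therefore
\[
|AS|=\frac{|P_L\El|}{\kappa_k}\cdot|S|\eqdistr\frac{|P_\xi\El|}{\kappa_k}\cdot|S|,
\]
where the first equality is~\eqref{eq:det} if $|S|>0$ and reads $0=0$ otherwise.\qed

\subsection{Proof of Proposition~\ref{prop:det}}\label{sec:prop}

Translate $S$ into $L$. Since $\dim AL\le k$, some orthogonal matrix $Q$ maps $AL$ into $L$. Replacing $A$ by $QA$ changes neither $|AS|$ nor $\El$, because $Q^\top\B^d=\B^d$. So we may assume that $AL\subset L$. In orthonormal coordinates in which $L=\R^k\times\{0\}$, we then have
\[
A=\begin{pmatrix}T&*\\0&*\end{pmatrix},\qquad
A^\top=\begin{pmatrix}T^\top&0\\ {*}&*\end{pmatrix}
\]
with a $k\times k$ block $T$. Identifying $L$ with $\R^k$, we read off
\[
AS=TS,\qquad P_L\El=P_LA^\top\B^d=T^\top P_L\B^d=T^\top\B^k.
\]
By~(a), these sets have volumes $|\det T|\cdot|S|$ and $|\det T|\cdot\kappa_k$, which gives~\eqref{eq:det}.\qed

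\begin{thebibliography}{9}

\bibitem{GGZ}
F.~G\"otze, A.~Gusakova and D.~Zaporozhets,
\emph{Random affine simplexes},
J. Appl. Probab. \textbf{56} (2019); arXiv:1711.06578. Statement numbers refer to the arXiv version.

\bibitem{GHT23}
A.~Gusakova, J.~Heiny and C.~Th\"ale,
\emph{The volume of random simplices from elliptical distributions in high dimension},
Stochastic Process. Appl. \textbf{164} (2023); arXiv:2206.00514.

\bibitem{KZ14}
Z.~Kabluchko and D.~Zaporozhets,
\emph{Random determinants, mixed volumes of ellipsoids, and zeros of Gaussian random fields},
J. Math. Sci. \textbf{199} (2014); arXiv:1206.0371.

\bibitem{PPZ14}
G.~Paouris, P.~Pivovarov and J.~Zinn,
\emph{A central limit theorem for projections of the cube},
Probab. Theory Related Fields \textbf{159} (2014); arXiv:1210.7012.

\bibitem{Riv07}
I.~Rivin,
\emph{Surface area and other measures of ellipsoids},
Adv. in Appl. Math. \textbf{39} (2007); arXiv:math/0403375.

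\bibitem{SW08}
R.~Schneider and W.~Weil,
\emph{Stochastic and Integral Geometry},
Springer, Berlin, 2008.

\end{thebibliography}

\end{document}
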